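\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\PSp}{PGSp}
\newcommand{\et}{\text{\it \'et}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title{Grothendieck--Serre conjecture via the Chevalley involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a regular semi-local domain that contains an infinite field. We give a short
proof that a generically trivial torsor under a semisimple $R$-group scheme is trivial.
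This includes the theorem of Panin, Petrov and Stavrova on groups of types $E_6$, $E_7$
and of classical types; the general statement is due to Fedorov and Panin. We glue a
torsor over $\PP^1_R$ from two general curves, and use the Chevalley involution to show
that their contributions cancel.
\end{abstract}

\maketitle

This note gives a direct proof of the following result.

\begin{thm}\label{th:main}
Let $R$ be a regular semi-local domain containing an infinite field, with fraction field
$K$. For every semisimple group scheme $H$ over $R$, the kernel of
$$\HH^1_{\et}(R,H)\to\HH^1_{\et}(K,H)$$
is trivial.
\end{thm}

This contains~\cite[Theorem 1]{PPS}, for both classes of rings allowed there and for all
the groups listed there: the strongly inner adjoint groups of types $E_6$ and $E_7$, and
the forms of $\mathrm O^+_n$, $\PGO_n$, $\PSp_{2n}$ and $\PGL_n$.\footnote{The groups
in~\cite{PPS} are assumed simple, hence connected. Forms $H$ of the disconnected group
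$\PGO_{2m}$ are covered as well. A $K$-point of an $H$-torsor $E$ gives a $K$-point of
the finite $R$-scheme $E/H^0$. It extends to an $R$-point because $R$ is normal, and the
preimage of that point in $E$ is a generically trivial $H^0$-torsor.}

The proof in~\cite{PPS} is a reduction to the isotropic case~\cite{PSV}.
Theorem~\ref{th:main} was proved, for all reductive groups, in~\cite{FP}, and the method
was streamlined and extended in~\cite{Fe,PS,CF,Liu}. One builds a relative curve by a
presentation lemma, makes the group constant on a cover of the curve, passes to
$\PP^1_R$, and applies a theorem comparing the sections of a torsor over $\PP^1_R$. That
theorem rests on the classification of torsors over $\PP^1$ over arbitrary fields, on
passing to the simply connected cover, and on lifting loops along an auxiliary subscheme
over which the group is isotropic. We need neither that theorem nor these ingredients,
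and a single application of Bertini's theorem replaces the presentation lemma and the
cover. All our choices form one affine space over $R$, and those that trivialize the
torsor form an open subset. So it suffices to find one such choice over an
\emph{algebraically closed} field.

The plan of gluing to the projective line goes back to~\cite{CTO,PSV}, and the idea of
correcting the glued torsor at additional points comes from~\cite{FP}.
Lemmas~\ref{lem:rigid} and~\ref{lem:glue} are standard (cf.~\cite[Prop. 9.6]{PSV},
\cite[Prop. 3.1]{CF} and~\cite{CTO}). Bertini's theorem on a twisted compactification of
a scheme of isomorphisms is the ``equating'' device of~\cite{OP,PSV}; here we use it to
produce the curve itself. To our knowledge, this use of it and the cancellation in
Lemma~\ref{lem:cancel} are new.

\medskip
Put $U=\Spec R$. Let $k$ be the prime field of $R$, and let $H_0$ be the split $k$-group
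of the same type as $H$. Below, $S$ is a Noetherian $U$-scheme, $F$ is an algebraically
closed field over $R$, and a torsor is a right $H$-torsor unless another group is named.
Besides basic algebraic geometry, we use four classical facts.
\begin{itemize}
\item[(A)] $R$ is a filtered colimit of smooth $k$-algebras
(Popescu; see~\cite[Tag 07GC]{St}).
\item[(B)] A semisimple group scheme of the same type as $H_0$ over a $k$-scheme is
\'etale locally isomorphic to $H_0$, and $\Aut(H_0)$ is a smooth affine $k$-group. For
each maximal torus of $H_F$, some automorphism of $H_F$ acts on it by inversion: this is
the Chevalley involution, which lifts the automorphism $-1$ of the root
datum~\cite[Exp. XXII 2.3, Exp. XXIII 4.1, Exp. XXIV \S1]{SGA}.
\item[(C)] For a closed embedding $H_0\subset\GL_r$, the quotient $\GL_r/H_0$ is
affine~\cite{Ri}.
\item[(D)] A generically trivial torsor over $\PP^1_F$ is induced from $\mathcal O(1)$ by
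a cocharacter of $H_F$ (Grothendieck, Harder; see~\cite[Satz 3.4]{Ha} or~\cite{MT}).
\end{itemize}

\begin{lem}\label{lem:rigid}
Let $\F$ be a torsor over $\PP^1_S$. The points of $S$ over which the geometric fibre of
$\F$ is trivial form an open subscheme $S^\circ$, and $\F|_{\PP^1_{S^\circ}}$ is the
pull-back of a torsor over $S^\circ$.
\end{lem}
\begin{proof}
It suffices to find, for each such point, an \'etale neighbourhood $S'$ with $\F$ trivial
over $\PP^1_{S'}$. Indeed, \'etale maps are open, and the transition functions between
these trivializations are constant along $\PP^1$ because $H$ is affine.

So we may assume that $H_S=H_{0,S}\subset\GL_{r,S}$. The vector bundle induced by $\F$ is
trivial on the given fibre. Since $\HH^1(\PP^1,\mathcal O)=0$, a basis on this fibre
extends, by cohomology and base change, to a basis over $\PP^1_S$ after shrinking $S$.
Then $\F$ is the pull-back of $\GL_r\to\GL_r/H_0$ along a morphism
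$\PP^1_S\to\GL_r/H_0$. By~(C) this morphism factors through $S$. Hence $\F$ comes from a
torsor over $S$, which is \'etale locally trivial.
\end{proof}

A \emph{patch} $(C,Z,t,\E,s)$ over $S$ consists of a morphism $t\colon C\to\A^1_S$ of
finite type, a closed subscheme $Z\subset C$ finite over $S$, and a torsor $\E$ over $C$
with a section $s$ over $C\setminus Z$. We require that $t$ be \'etale at the points of
$Z$ and injective on the geometric points of $Z$. Then $t|_Z$ is finite, unramified and
universally injective, so it is a closed immersion.

\begin{lem}\label{lem:glue}
Given a patch over $S$, there is a torsor over $\PP^1_S$ with a section over
$\PP^1_S\setminus t(Z)$, such that the pull-back of this pair under $t$ is isomorphic to
$(\E,s)$ on an open neighbourhood of $Z$. The pair is unique up to isomorphism, and hence
commutes with base change.
\end{lem}
\begin{proof}
Shrink $C$ around $Z$ so that $t$ is \'etale. Then $Z$ is open in $t^{-1}(t(Z))$, being a
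section of an \'etale morphism, so after shrinking again we have $t^{-1}(t(Z))=Z$. Now
$C$ and $W=\PP^1_S\setminus t(Z)$ form an \'etale cover of $\PP^1_S$, and
$C\times_{\PP^1_S}C$ is the union of two open subsets, the diagonal and the preimage of
$W$. Therefore a descent datum for this cover amounts to a torsor over $C$, a torsor over
$W$, and an isomorphism between them over $C\setminus Z$. Take $\E$, the trivial torsor,
and the isomorphism given by $s$. Any pair as in the statement has this descent datum
once $C$ is small enough, which proves uniqueness.
\end{proof}

We say that this torsor is \emph{glued} from the patch. For $\theta\in\Aut(H_F)$ and a
torsor $\E$ over an $F$-scheme, let $\E^\theta$ be the scheme $\E$ with the new action
$e*h=e\,\theta^{-1}(h)$. Sections related by $s=\sigma\gamma$ in $\E$ are related by
$s=\sigma*\theta(\gamma)$ in $\E^\theta$.

\begin{lem}\label{lem:cancel}
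Let $(C,Z,t,\E,s)$ be a patch over $F$ with $0\in t(Z)$. Then there are
$\theta\in\Aut(H_F)$ and $\eps\in F^\times$ such that
$$(C,Z,\eps t,\E,s)\ \sqcup\ (C,Z,1+\eps t,\E^\theta,s)$$
is a patch, and the torsor glued from it is trivial.
\end{lem}
\begin{proof}
Let $y$ be the coordinate on $\PP^1$, and let $\Sigma\subset F$ be the finite set of
points of $t(Z)$. Let $(\F,s)$ be glued from the given patch. By~(D), $\F$ has sections
$\sigma$ over $\A^1$ and $\sigma_\infty$ over $\PP^1\setminus\{0\}$ with
$\sigma_\infty=\sigma\lambda(y)$ for a cocharacter $\lambda$. Multiplying both sections
by an element of $H(F)$ and conjugating $\lambda$, we arrange that
$\sigma_\infty(\infty)=s(\infty)$. Then
\begin{equation}\label{eq:s}
s=\sigma\cdot\lambda(y)\,h(1/y),
\end{equation}
where the $H$-valued function $h(v)$ is regular wherever
$\prod_{z\in\Sigma}(1-zv)\ne0$, and $h(0)=1$. By~(B) we can choose $\theta$ with
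$\theta\circ\lambda=\lambda^{-1}$.

Regard $\eps$ as a variable. Let $B\subset\Spec F[\eps]$ be the neighbourhood of $0$ on
which $\eps(z-z')\ne1$ for all $z,z'\in\Sigma$. The closed subsets
$Y_i=\bigcup_{z\in\Sigma}\{y=i+\eps z\}$, $i=0,1$, of $\PP^1_B$ are disjoint. The open
sets
$$\PP^1_B\setminus(Y_0\cup Y_1),\qquad \A^1_B\setminus Y_1,\qquad \A^1_B\setminus Y_0$$
cover $\PP^1_B$, and any two of them meet in $\A^1_B\setminus(Y_0\cup Y_1)$. Define a
torsor $\G$ over $\PP^1_B$ by sections $\tau,\tau_0,\tau_1$ over these three sets,
related by
\begin{equation}\label{eq:tau}
\tau=\tau_0\cdot\lambda(y)\,h\Bigl(\frac{\eps}{y}\Bigr)
=\tau_1\cdot\lambda(y-1)^{-1}\,\theta\Bigl(h\Bigl(\frac{\eps}{y-1}\Bigr)\Bigr).
\end{equation}
These functions are regular on the intersection, since $0\in\Sigma$. At $\eps=0$ the
factors involving $h$ disappear, and
$$\tau\,\lambda\Bigl(\frac{y-1}{y}\Bigr)=\tau_0\,\lambda(y-1)=\tau_1\,\lambda(y)^{-1}$$
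is a global section. By Lemma~\ref{lem:rigid}, the fibre $\G_\eps$ is also trivial for
some nonzero $\eps\in B(F)$.

For this $\eps$ the sets $\eps\Sigma$ and $1+\eps\Sigma$ are disjoint, so the union in
the statement is a patch. Substituting $y=\eps t$, respectively $y=1+\eps t$,
into~\eqref{eq:tau} gives
$$\tau=\tau_0\lambda(\eps)\cdot\lambda(t)\,h(1/t),\qquad\text{respectively}\qquad
\tau=\tau_1\lambda(\eps)^{-1}\cdot\theta\bigl(\lambda(t)\,h(1/t)\bigr).$$
Comparing with~\eqref{eq:s}, we see that near $Z$ the two pull-backs of $(\G_\eps,\tau)$
are isomorphic to $(\E,s)$ and $(\E^\theta,s)$. By the uniqueness in
Lemma~\ref{lem:glue}, $\G_\eps$ is the torsor glued from the union.
\end{proof}

The next lemma provides an ambient space in which both halves of this union can be
realized.

\begin{lem}\label{lem:isom}
Let $E$ be a torsor over $U$ that is trivial over $K$. There are a closed subscheme
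$I\subset\A^N_U$, smooth over $U$ of pure relative dimension $n\ge1$, a closed subscheme
$\bar D\subset\PP^N_U$ with $D=\bar D\cap\A^N_U$ contained in $I$, and a torsor $\E$ over
$I$ with a section $s$ over $I\setminus D$, such that:
\begin{itemize}
\item[(i)] the fibres of $D$ over $U$ have dimension $\le n-1$, and those of
$D_\infty=\bar D\setminus D$ have dimension $\le n-2$;
\item[(ii)] $E\cong\Delta^*\E$ for some $\Delta\in D(U)$;
\item[(iii)] for every $F$ and every $\theta\in\Aut(H_F)$, some $a\in\GL_N(F)$ preserves
$I_F$ and $\bar D_F$ and satisfies $a^*(\E,s)\cong(\E^\theta,s)$ over $I_F$.
\end{itemize}
\end{lem}
\begin{proof}
The torsor $E$ becomes trivial after inverting a nonzero element of $R$. By~(A), $H$ and
$E$ are therefore the pull-backs of a semisimple group $G$ and a $G$-torsor $E'$ along a
morphism $x\colon U\to X$, where $X$ is a smooth integral affine $k$-scheme and $E'$ has
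a section over $\{f\ne0\}$ for some nonzero $f\in k[X]$. Replacing $X$, $x$, $f$ by
$X\times\Spec k[w]$, $(x,0)$, $wf$, we may assume that $x^*f=0$.

Let $A=\Aut(H_0)$. By~(B), $P=\Isom_X(H_{0,X},G)$ is an $A$-torsor over $X$, so it is a
smooth affine $k$-scheme of pure dimension $n=\dim X+\dim A$. A finite-dimensional
$A$-submodule generating the algebra $k[P]$ gives an equivariant closed embedding of $P$
into a linear representation $V$ of $A$. The subscheme $D_0=\{f=0\}$ of $P$ has dimension
$n-1$. Its schematic closure $\bar D_0$ in $\PP(V\oplus k)$ is $A$-stable, and
$\dim(\bar D_0\setminus D_0)\le n-2$.

Twist $V$, $P$ and $\bar D_0$ by the $A$-torsor $Q=\Isom_U(H_{0,U},H)$. The twist of $V$
is a vector bundle over the connected semi-local scheme $U$, so we may identify it with
$\A^N_U$. Let $I$ and $\bar D$ be the twists of $P$ and $\bar D_0$. \'Etale locally on
$U$ twisting changes nothing, which gives the smoothness of $I$ and~(i).

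The map $(q,p)\mapsto p\circ q^{-1}$ identifies $I=(Q\times_kP)/A$ with the scheme of
triples $(u,\xi,\iota)$, where $u$ and $\xi$ are points of $U$ and $X$, and
$\iota\colon H_u\to G_\xi$ is an isomorphism. The equation of $D$ is $f(\xi)=0$. Let $\E$
and $s$ be the pull-backs of $E'$ and its section, with $H$ acting through $\iota$. Then
$\Delta(u)=(u,x(u),\mathrm{id})$ satisfies~(ii). Finally, $q\mapsto\theta\circ q$ is an
automorphism of the $A$-torsor $Q_F$. It induces a linear automorphism $a$ of $\A^N_F$
preserving $I_F$ and $\bar D_F$. On $I_F$ it fixes $\xi$ and sends $\iota$ to
$\iota\circ\theta^{-1}$, which proves~(iii).
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $E$ be a torsor over $U$ that is trivial over $K$, and apply Lemma~\ref{lem:isom}.
Let $M$ be the $U$-scheme of pairs $(\varphi_0,\varphi_1)$ of polynomial maps
$\A^N\to\A^{n-1}\times\A^1$ of degree $\le2$ with $\varphi_0(\Delta)=0$. It is an affine
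space over $U$. Using $\varphi_0$ on one copy of $I$ and $\varphi_1$ on another, we
attach to a pair the data
$$\varphi=(\psi,t)\colon I\sqcup I\to\A^{n-1}\times\A^1,\qquad
C=\psi^{-1}(0),\qquad Z=C\cap(D\sqcup D).$$
Consider the following conditions on a geometric point of $M$:
\begin{itemize}
\item[(a)] for each of $\varphi_0,\varphi_1$, the quadratic parts of its first $n-1$
components have no common zero on $D_\infty$;
\item[(b)] $\varphi$ is \'etale at the points of $Z$;
\item[(c)] $t$ is injective on the points of $Z$.
\end{itemize}
Together they define an open subscheme $M'\subset M$. Indeed, (a) is open because
$D_\infty$ is proper over $U$. Where (a) holds, the universal $Z$ is closed in
$\bar D\sqcup\bar D$, so it is projective and affine, hence finite over the base. There
(b) fails exactly on the image of a closed subset of $Z$, since \'etaleness of a map of
smooth schemes can be checked on fibres. Where (a) and (b) hold, $t|_Z$ is unramified, so
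the complement of the diagonal in $Z\times_{\A^1}Z$ is closed. It is thus finite over the
base, and (c) fails exactly on its image.

Since $t|_C$ is a base change of $\varphi$, the universal $(C,Z,t,\E,s)$ is a patch over
$M'$. Let $\F$ be the torsor over $\PP^1_{M'}$ glued from it, and let $M^\circ\subset M'$
be the open subscheme given by Lemma~\ref{lem:rigid}.

We claim that every geometric fibre $M^\circ_F$ is nonempty. First work with a single
copy of $I_F$. Let $\psi'$ consist of $n-1$ general polynomials of degree $\le2$
vanishing at $\Delta$. The quadrics through $\Delta$ define an immersion of
$\PP^N_F\setminus\{\Delta\}$ into a projective space, and their differentials at $\Delta$
are arbitrary. So by Bertini's theorem $\psi'$ cuts $I_F$ transversally in a smooth curve
$C'$. By Lemma~\ref{lem:isom}(i), $\psi'$ satisfies~(a) and $Z'=C'\cap D_F$ is finite. A
general polynomial $t'$ of degree $1$ vanishing at $\Delta$ separates the points of $Z'$
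and is nonconstant on the tangent lines of $C'$ at these points. Thus $(\psi',t')$ is
\'etale on $I_F$ along $Z'$, and $(C',Z',t',\E,s)$ is a patch with
$0=t'(\Delta)\in t'(Z')$. Choose $\theta$ and $\eps$ for this patch by
Lemma~\ref{lem:cancel}, choose $a$ by Lemma~\ref{lem:isom}(iii), and put
$$\varphi_0=(\psi',\,\eps t'),\qquad \varphi_1=(\psi',\,1+\eps t')\circ a^{-1}.$$
The map $\mathrm{id}\sqcup a$ identifies the disjoint union of Lemma~\ref{lem:cancel}
with the data attached to this pair. Hence the pair satisfies (a)--(c), and the torsor
glued from it is trivial. This proves the claim.

The residue fields of $R$ are infinite, so each closed fibre of $M^\circ$, being a
nonempty open subset of an affine space, has a rational point. By the Chinese remainder
theorem these finitely many points lift to a section $m\colon U\to M$. It lands in
$M^\circ$, because the closed points of $U$ do. By Lemma~\ref{lem:rigid}, the torsor
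$m^*\F$ over $\PP^1_U$ is pulled back from $U$, so its restrictions to $0$ and $\infty$
are isomorphic. The restriction to $\infty$ is trivial, since $t(Z)\subset\A^1_U$. The
section $\Delta$ of the first copy of $I$ lies in $Z$ and satisfies $t\circ\Delta=0$, so
the restriction to $0$ is $\Delta^*\E\cong E$. Therefore $E$ is trivial.
\end{proof}

\begin{thebibliography}{CTO}

\bibitem[CF]{CF} K. \v Cesnavi\v cius, R. Fedorov, \emph{Unramified Grothendieck--Serre
for isotropic groups}, arXiv:2311.08660.

\bibitem[CTO]{CTO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, \emph{Espaces principaux
homog\`enes localement triviaux}, Publ. Math. IH\'ES \textbf{75} (1992), 97--122.

\bibitem[Fe]{Fe} R. Fedorov, \emph{On the Grothendieck--Serre conjecture about principal
bundles and its generalizations}, Algebra Number Theory \textbf{16} (2022);
arXiv:1810.11844.

\bibitem[FP]{FP} R. Fedorov, I. Panin, \emph{A proof of the Grothendieck--Serre
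conjecture on principal bundles over regular local rings containing infinite fields},
Publ. Math. IH\'ES \textbf{122} (2015), 169--193.

\bibitem[Ha]{Ha} G. Harder, \emph{Halbeinfache Gruppenschemata \"uber vollst\"andigen
Kurven}, Invent. Math. \textbf{6} (1968), 107--149.

\bibitem[Liu]{Liu} F. Liu, \emph{The unramified Grothendieck--Serre conjecture},
arXiv:2609.20015.

\bibitem[MT]{MT} J. Martens, M. Thaddeus, \emph{Variations on a theme of Grothendieck},
Compos. Math. \textbf{152} (2016), 62--98; arXiv:1210.8161.

\bibitem[OP]{OP} M. Ojanguren, I. Panin, \emph{Rationally trivial hermitian spaces are
locally trivial}, Math. Z. \textbf{237} (2001), 181--198.

\bibitem[PPS]{PPS} I. Panin, V. Petrov, A. Stavrova, \emph{Grothendieck--Serre conjecture
via embeddings}, arXiv preprint, May 2009.

\bibitem[PS]{PS} I. Panin, A. Stavrova, \emph{On the Gille theorem for the relative
projective line}, arXiv:2305.16627.

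\bibitem[PSV]{PSV} I. Panin, A. Stavrova, N. Vavilov, \emph{On Grothendieck--Serre's
conjecture concerning principal $G$-bundles over reductive group schemes: I},
Compos. Math. \textbf{151} (2015), 535--567.

\bibitem[Ri]{Ri} R. W. Richardson, \emph{Affine coset spaces of reductive algebraic
groups}, Bull. London Math. Soc. \textbf{9} (1977), 38--41.

\bibitem[SGA]{SGA} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes} (SGA 3),
Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[St]{St} The Stacks Project, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
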